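# Localized losses at junctions of quantum wires: global renormalization flow and fluctuation-induced impedance matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared behavior of a localized loss of arbitrary shape at a junction of any number of weakly interacting fermionic wires. No spatial symmetry is assumed, and the interaction may differ from wire to wire in strength and sign. We prove that the leading-order renormalization group flow always converges, and we classify its fixed points. For losses of finite width, every attractive wire becomes reflectionless, and every repulsive wire becomes perfectly reflecting for almost all junctions. If all wires are attractive, the limit is the unique impedance-matched version of the bare junction, which also encodes all conserved quantities. The fluctuation-induced transparency turns out to be special to two wires. At a reciprocal Y-junction, the loss probabilities at the fixed point add up to at least one, however weak the bare finite-width loss.

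## I. Introduction

A single impurity can control the low-energy transport of a one-dimensional conductor. Kane and Fisher showed that repulsive interactions let a weak barrier cut a wire in two, while attractive ones remove the barrier [1]. At weak coupling this follows from a renormalization group (RG) equation for the scattering amplitudes [2]. The equation was extended to coherent junctions by Lal, Rao and Sen [3], and its fixed points have been studied for three and four wires [3–5].

Experiments with ultracold atoms realize impurities that remove particles [6]. For a point-like loss, Fröml *et al.* found that the loss probability vanishes at the Fermi momentum for both signs of the interaction [7]. Repulsion produces a fluctuation-induced quantum Zeno effect (QZE), and attraction a fluctuation-induced transparency.

Müller *et al.* [8] treated losses of finite width. They found a conserved quantity $\mathcal D$ and, for attraction, a line of fixed points with finite loss. Their analysis covers two wires, equal interactions and inversion-symmetric impurities, and it establishes stability by linearization. Gievers *et al.* [9] later computed the conductance of a biased lossy wire. To our knowledge, the flow has not been analyzed globally for a general junction, with or without loss. This article provides that analysis.

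### A. Key results

*(i) Global flow.* For any number $N$ of wires and any interactions, every RG trajectory converges. Each wire ends either lossless or reflectionless.

*(ii) Each wire follows its own interaction.* In the absence of dark states, attractive wires always become reflectionless. Repulsive wires become perfectly reflecting, except for bare junctions in a set of measure zero. We also obtain the scaling exponents.

*(iii) Fluctuation-induced impedance matching.* For attractive wires, the limit is fixed by the bare scattering matrix alone. For reciprocal junctions, the line of Ref. [8] becomes a manifold of dimension $N(N-2)$ when $N\geq3$. For two wires we give the limit in closed form, for any asymmetric loss profile.

*(iv) Breakdown of the transparency.* Under attraction, the loss generically disappears only for two reciprocal wires with one loss channel. At a symmetric junction with $N\ge3$, an infinitesimal width raises the limiting loss from $0$ to $(N-2)/(N-1)$.

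Several tools come from other fields. Simultaneous matching is a classical problem of microwave engineering, solved for two ports [10,12] and treated for $N$ ports by Colangeli *et al.* [11]. Reducing a Riccati flow to Möbius transformations is familiar from coupled oscillators [13]. What is new here is the global solution of the RG problem, including the fact that interactions carry out the matching.

Section II defines the model, and Sec. III treats the non-interacting scattering problem. The RG equation is introduced in Sec. IV, solved in Sec. V and applied in Sec. VI. Section VII concludes. The longer proofs are in the appendices.

## II. Model

We consider $N$ semi-infinite wires of spinless fermions with mass $m$, and set $\hbar=1$. The wires meet in a compact region that contains a potential $V(x)$, a loss rate $\gamma(x)\ge0$ and possibly a magnetic flux. The density matrix obeys

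$$
\partial_t\hat\rho=-i[\hat H,\hat\rho]+\int_x\gamma(x)\left[2\hat\psi\hat\rho\hat\psi^\dagger-\{\hat\psi^\dagger\hat\psi,\hat\rho\}\right].\tag{1}
$$

Wire $j$ has a short-ranged interaction $g_j$ of dimensionless strength

$$\alpha_j=\frac{\tilde g_j(0)-\tilde g_j(2k_F)}{2\pi v_F}\neq0,$$

which is positive for repulsion. A non-interacting wire can be counted as part of the loss. The wires are fed by reservoirs with a common chemical potential, and we study the stationary state. An impurity in a single wire is the case $N=2$.

## III. Non-Hermitian scattering problem

### A. Loss matrix

Without interactions, scattering is governed by the complex potential $V-i\gamma$ [7,8]. Let $S$ be the $N\times N$ scattering matrix at the Fermi energy, and $\phi_j$ the state incident from wire $j$. The continuity equation gives the loss matrix

$$
\Lambda\equiv1-S^\dagger S\geq0,\qquad\Lambda_{ij}=\frac2{v_F}\int_x\gamma\,\phi_i^*\phi_j.\tag{2}
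$$

The reflection, transmission and loss probabilities are $\mathcal R_j=|S_{jj}|^2$, $\mathcal T_{ij}=|S_{ij}|^2$ and $\eta_j=\Lambda_{jj}$. The junction is *reciprocal* if $S^T=S$, which holds without flux.

Null vectors of $\Lambda$ are dark states. We call a junction *strictly lossy* if it has none, that is, if $\|S\|<1$. A star of wires is strictly lossy whenever $\gamma>0$ on some interval of each arm. For $N=2$, one interval suffices.

If $\operatorname{rank}\Lambda\le M$, we say that there are $M$ loss channels. The singular value decomposition then exhibits $S$ as the upper-left block of a unitary matrix $U$ of size $N+M$. For reciprocal $S$, the Takagi decomposition gives a symmetric $U$.

### B. Dressing by mirrors

We now place a coherent scatterer, or mirror, in each wire. It is described by numbers $u_j,v_j$ with $|u_j|^2-|v_j|^2=1$, which we collect in diagonal matrices $u,v$. A junction $S_0$ is then dressed to

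$$
S=(\bar v+\bar uS_0)A^{-1},\qquad A=u+vS_0.\tag{3}
$$

Dressings form a group, $SU(1,1)^N$. Multiplying out shows that for every real diagonal $X$,

$$
A^\dagger(X-S^\dagger XS)A=X-S_0^\dagger XS_0.\tag{4}
$$

Seen from the junction, mirror $j$ has the reflection amplitude $z_j=-v_j/u_j$, with $|z_j|<1$. Let $Z=\operatorname{diag}(z_j)$ and $C=(1-Z\bar Z)^{1/2}$. Then Eq. (3) reads $S=e^{-i\arg u}S[z]\,e^{-i\arg u}$, with

$$
S[z]=-\bar Z+CKC,\qquad K=S_0(1-ZS_0)^{-1}.\tag{5}
$$

In particular, dressing preserves reciprocity.

For the rest of this section let $\sigma=\|S_0\|<1$. Define $w_j$ as the value of $K_{jj}$ at $z_j=0$. It is the reflection amplitude in wire $j$ when all other wires are terminated by their mirrors. Since $\partial K_{ij}/\partial z_k=K_{ik}K_{kj}$, we have

$$
K_{jj}=\frac{w_j}{1-z_jw_j},\qquad S[z]_{jj}=\frac{w_j-\bar z_j}{1-z_jw_j}.\tag{6}
$$

To bound $w_j$, take incoming amplitudes $a_j=1$ and $a_k=z_kb_k$ for $k\ne j$, where $b=S_0a$. Then $b_j=w_j$, and $\|b\|\le\sigma\|a\|$ gives

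$$
|w_j|\le\sigma\quad\text{whenever all }|z_k|\le1.\tag{7}
$$

Equation (4) with $X=1$, together with Eq. (6), gives

$$
\frac{\eta_j}{1-|z_j|^2}=\big\|\Lambda_0^{1/2}(1-ZS_0)^{-1}e_j\big\|^2,\qquad
\frac{1-\mathcal R_j}{1-|z_j|^2}=\frac{1-|w_j|^2}{|1-z_jw_j|^2}.\tag{8}
$$

Both right-hand sides are continuous and strictly positive on the closed polydisk $|z_k|\le1$.

### C. Matching

By Eq. (6), wire $j$ is reflectionless exactly when

$$
z_j=\overline{w_j(z)}.\tag{9}
$$

This is the conjugate matching condition of network theory [10–12].

**Lemma.** *Fix a set $J$ of wires, and fix $|z_k|\le1$ for $k\notin J$. Then Eqs. (9) for $j\in J$ have exactly one solution, and iterating them converges to it.*

We use the argument of Earle and Hamilton [14]. Equip the open polydisk with the largest of the Poincaré distances of its components. By Eq. (7) and the Schwarz–Pick lemma, the holomorphic functions $w_j/\sigma$ are constant or do not increase distances. Multiplication by $\sigma$ shrinks Poincaré lengths by at least the factor $\sigma$, and conjugation is an isometry. The map $z\mapsto\bar w(z)$ is therefore a contraction of a complete metric space, which proves the Lemma.

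## IV. Effect of weak interactions: renormalization group analysis

The Friedel oscillations in wire $j$ have an amplitude proportional to $S_{jj}$. Scattering from them gives the leading-order RG equation

$$
\partial_\ell S=F-SF^\dagger S,\qquad F=\tfrac12\operatorname{diag}(\alpha_jS_{jj}).\tag{10}
$$

Here $\ell=\ln(\Delta_{\rm UV}/\Delta)$, where the infrared scale $\Delta$ is set by $|k-k_F|$, the temperature or the wire length.

Equation (10) was derived in Ref. [3] for unitary $S$. For lossy $S$ and general wire indices, the same first-order logarithm is Eq. (24) of Ref. [9]. For a symmetric impurity it reproduces the equations of Ref. [8] for $\mathcal R$, $\mathcal T$ and their relative phase. The amplitude equations printed there have the opposite overall sign, and we follow the former.

Asymmetric impurities were set aside in Ref. [8] because they produce different background densities on the two sides. With reservoirs this is no obstacle. The backgrounds generate static Hartree–Fock shifts that are uniform along each wire. These change the wave numbers and the bare $S$ at order $\alpha$, without a logarithm. Static shifts also conserve energy, so the Fermi edge, and with it the resonance with the Friedel oscillations, lies at the same energy in all wires.

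The results below are exact statements about Eq. (10). Its physical range is discussed in Sec. VII.

## V. Solution of the RG equations

### A. General structure

**Result 1.** *For any $S_0$ with $\|S_0\|\le1$ and any $\alpha_j$, the function $W=\sum_j\alpha_j\mathcal R_j$ is nondecreasing, and $S(\ell)$ converges to a fixed point $S^\star$. Up to relabeling of the wires, the fixed points are exactly*

$$
S^\star=\Theta_1\Sigma_1\oplus\dots\oplus\Theta_n\Sigma_n\oplus S'.\tag{11}
$$

*Here $S'$ is a contraction with zero diagonal, and the $\Theta_a$ are diagonal unitaries. Each $\Sigma_a$ is Hermitian and unitary, with $\alpha_j(\Sigma_a)_{jj}=\lambda_a>0$ for all wires $j$ of its block. In particular, every wire has $\mathcal R_j^\star=0$ or $\eta_j^\star=0$.*

To prove convergence, embed $S$ in a unitary $U$ and set $\alpha=0$ in the loss channels. Equation (10) is then the upper-left block of

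$$\partial_\ell U=F-UF^\dagger U.$$

In the metric $\operatorname{Re}\operatorname{tr}(\delta U^\dagger\delta U')$ we have $\delta W=4\operatorname{Re}\operatorname{tr}(F^\dagger\delta U)$. The projection of $F$ onto the tangent space at $U$ is $(F-UF^\dagger U)/2$. Hence

$$
\partial_\ell U=\tfrac12\operatorname{grad}W.\tag{12}
$$

By Łojasiewicz's theorem [15], each gradient trajectory of a real-analytic function on a compact analytic manifold converges to a single critical point. The form (11) is derived in App. A.

**Result 2.** *$S(\ell)$ is a dressing of $S_0$. For real diagonal $X$, the polynomials*

$$
P(X)=\det(X-S^\dagger XS),\qquad Q(X)=\det(SX-XS)\tag{13}
$$

*change only by the common factor $c(\ell)=\exp(-\int_0^\ell W)$. All ratios of their coefficients are therefore conserved.*

To see this, solve $\partial_\ell u=F^\dagger\bar v$ and $\partial_\ell v=F^\dagger\bar u$ from $u=1$, $v=0$, with $F$ taken along the trajectory. These equations preserve $|u_j|^2-|v_j|^2$. With $A'=\bar v+\bar uS_0$, they give $\partial_\ell A=F^\dagger A'$ and $\partial_\ell A'=FA$. Thus $A'A^{-1}$ solves Eq. (10) and equals $S(\ell)$.

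Next, $\partial_\ell\ln\det A=\operatorname{tr}F^\dagger S=W/2$, so Eq. (4) gives the claim for $P$. The commutator $Y=SX-XS$ obeys $\partial_\ell Y=-YF^\dagger S-SF^\dagger Y$, which gives the claim for $Q$.

For a strictly lossy junction, we insert Eq. (6) into $\partial_\ell z_j=-\bar F_{jj}/u_j^2$. The matrix flow then reduces to $N$ scalar equations:

$$
\partial_\ell z_j=\frac{\alpha_j}2\,(1-|z_j|^2)\,\frac{z_j-\bar w_j}{1-\bar z_j\bar w_j}.\tag{14}
$$

Attraction moves each mirror toward its matching point, and repulsion moves it away.

### B. Fate of the individual wires

**Result 3.** *Let $S_0$ be strictly lossy, and let the $\alpha_j$ have arbitrary signs.*

*(a) Each wire either becomes reflectionless, $\mathcal R_j\to0$, or closes, $\mathcal R_j\to1$. Attractive wires never close.*

*(b) If wire $j$ closes, then $\eta_j$ and $1-\mathcal R_j$ are asymptotic to positive multiples of $e^{-\alpha_j\ell}$. For $i\neq j$, both $\mathcal T_{ij}$ and $\mathcal T_{ji}$ are $O(e^{-\alpha_j\ell})$, and they are $O(e^{-(\alpha_i+\alpha_j)\ell})$ if wire $i$ closes too.*

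*(c) For almost every $S_0$, all repulsive wires close. This also holds within the class of reciprocal junctions.*

Suppose that $\mathcal R_j^\star\ne0$. Result 1 gives $\eta_j\to0$, so Eq. (8) gives $|z_j|\to1$ and $\mathcal R_j\to1$. Equation (14) implies

$$
\partial_\ell\ln(1-|z_j|^2)=-\alpha_j\left[1-(1-|z_j|^2)\operatorname{Re}\frac1{1-z_jw_j}\right].\tag{15}
$$

By Eq. (7), the right-hand side tends to $-\alpha_j$. This is compatible with $|z_j|\to1$ only if $\alpha_j>0$, which proves (a).

The correction term in Eq. (15) then decays exponentially. Hence $1-|z_j|^2$ is asymptotic to a positive multiple of $e^{-\alpha_j\ell}$, and $z_j$ converges by Eq. (14). For the reflectionless wires, every accumulation point of $z$ solves Eq. (9), so the Lemma shows that these $z_j$ converge as well. Part (b) now follows from Eqs. (5) and (8). Part (c) is proved in App. B.

The QZE thus survives asymmetry, additional wires and attractive neighbors.

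### C. Stable fixed points for attractive interactions

**Result 4.** *Let $S_0$ be strictly lossy, and let all $\alpha_j<0$. Up to the phases in Eq. (5), the limit is $S^\star=S[z^\star]$, where $z^\star$ is the unique solution of Eq. (9) for all wires. It does not depend on the $\alpha_j$, and it maximizes $\det\Lambda$ among all dressings of $S_0$. For equal couplings $\alpha$,*

$$
\mathcal R_j=O\big(e^{-|\alpha|(1-\|B\|)\ell}\big),\qquad B_{jk}=S^\star_{jk}S^\star_{kj},\qquad\|B\|<1.\tag{16}
$$

The limit follows from Result 3(a) and the Lemma. For the maximum property, Eq. (4) gives

$$
\det\Lambda=\det\Lambda_0\,\frac{\prod_j(1-|z_j|^2)}{|\det(1-ZS_0)|^2},
$$

which vanishes on the boundary of the polydisk. Its logarithmic derivative with respect to $\bar z_j$ is

$$\frac{\bar w_j-z_j}{(1-|z_j|^2)(1-\bar z_j\bar w_j)}.$$

The only critical point is therefore $z^\star$. Equation (16) is derived in App. B.

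Result 4 also identifies all conservation laws. Dressings form a group, so $S[z^\star]$, taken up to phases, is the same for all dressings of $S_0$. It is therefore conserved for couplings of any sign. Conversely, a continuous, phase-independent conserved quantity of the attractive flow equals its value at the limit, and so is a function of $S[z^\star]$.

A symmetric matrix with zero diagonal has $N(N-1)$ real parameters. The phases remove $N$ of them if $N\ge3$, and one if $N=2$. Reciprocal junctions thus have $N(N-2)$ independent conserved quantities for $N\geq3$, and the manifold of stable fixed points has the same dimension. For $N=2$ the only one is $\mathcal D$.

### D. Junctions with dark states

Point-like losses leave dark states, so Results 3 and 4 do not cover them. Here "almost every" refers to the invariant measure on unitary matrices $U$ of size $N+M$, or on symmetric unitary ones in the reciprocal class.

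**Result 5.** *In either class, the following holds for almost every junction with $M$ loss channels.*

*(a) If $M\ge1$, all attractive wires become reflectionless, whatever the other couplings.*

*(b) If all wires are repulsive, they all close. This includes the coherent case $M=0$.*

*(c) If $M\ge1$ and all wires are attractive, then $\sum_j\eta_j^\star>0$. The only exception is the reciprocal class with $N=2$ and $M=1$.*

The proof is in App. C. The exceptional class is the one that contains the delta-shaped impurity of Ref. [7].

## VI. Applications

### A. Asymmetric impurities in a single wire

For $N=2$, write $\mathcal T=|S_{21}|^2$ and $\mathcal T'=|S_{12}|^2$. Then

$$
P=\kappa x_1x_2-\mathcal T'x_1^2-\mathcal Tx_2^2,\qquad\kappa=1-\mathcal R_1-\mathcal R_2+|\det S|^2.
$$

Let $\alpha_1,\alpha_2<0$ and $\mathcal T\ne0$. Since $P$ is bounded, Result 2 makes $\int|W|$ finite, so $\mathcal R_j\to0$ even if there is a dark state. At the limit $\kappa^\star=1+\mathcal T^\star\mathcal T'^\star$, which in terms of bare values reads $c\kappa=1+c^2\mathcal T\mathcal T'$. The condition $\mathcal T^\star\mathcal T'^\star\le1$ selects the smaller root:

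$$
\mathcal T^\star=\frac{2\mathcal T}{\kappa+\sqrt{\kappa^2-4\mathcal T\mathcal T'}}.\tag{17}
$$

This is the maximum available gain of a two-port network [10].

For a reciprocal impurity, the conserved ratio is $\mathcal D=\det\Lambda/\mathcal T=\kappa/\mathcal T-2$. It reduces to the invariant of Ref. [8] under inversion symmetry, and $1+\mathcal D/2$ is Rollett's stability factor. Equation (17) becomes

$$
\eta_1^\star=\eta_2^\star=\tfrac12\left(\sqrt{\mathcal D^2+4\mathcal D}-\mathcal D\right).\tag{18}
$$

We can express $\mathcal D$ directly through the loss profile. Equation (2) gives

$$\det\Lambda=\frac2{v_F^2}\int_{x,y}\gamma(x)\gamma(y)\,|\phi_1(x)\phi_2(y)-\phi_2(x)\phi_1(y)|^2 .$$

As a function of $x$, the antisymmetric combination solves the Schrödinger equation and vanishes at $x=y$. Its slope there is the Wronskian, of modulus $2k_F\sqrt{\mathcal T}$. Therefore

$$
\mathcal D=8m^2\int_{x,y}\gamma(x)\gamma(y)\,|\chi(x,y)|^2,\tag{19}
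$$

where $\chi$ is the solution at the Fermi energy with $\chi=0$ and $\partial_x\chi=1$ at $x=y$.

Two point losses $\gamma_1,\gamma_2$ at distance $s$ have $\mathcal D=16\gamma_1\gamma_2\sin^2(k_Fs)/v_F^2$. For a narrow profile, $\chi\simeq x-y$. Then $\eta^\star\simeq4m\gamma_{\rm tot}s_{\rm rms}$, where $\gamma_{\rm tot}=\int_x\gamma$ and $s_{\rm rms}$ is the standard deviation of the profile.

The asymmetry itself obeys an exact scaling law. For a reciprocal impurity with $\alpha_1=\alpha_2=\alpha$, Eq. (10) gives

$$
\partial_\ell\mathcal T=-\alpha(\mathcal R_1+\mathcal R_2)\mathcal T,\qquad
\partial_\ell(\mathcal R_1-\mathcal R_2)=\alpha(1-\mathcal R_1-\mathcal R_2)(\mathcal R_1-\mathcal R_2).
$$

Hence $(\eta_1-\eta_2)/\mathcal T\propto e^{\alpha\ell}$ at all scales. Attraction equalizes the two loss probabilities with an exponent that is independent of the shape.

Finally, let $\alpha_1>0>\alpha_2$. A coherent barrier is then controlled by the sign of $\alpha_1+\alpha_2$. By Result 3, almost every strictly lossy impurity instead becomes a perfect mirror from side 1 and a perfect absorber from side 2, whatever that sign.

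### B. Discontinuous breakdown of the transparency

Consider a reciprocal Y-junction with attractive wires. Its limit $S^\star$ has zero diagonal if the junction is strictly lossy, and also for almost every junction with at least one loss channel.

The three wire phases can be chosen to make $S^\star$ real. Its eigenvalues then lie in $[-1,1]$ and sum to zero. Two of them have the same sign, so their squares add up to at most the square of the third. Thus $\operatorname{tr}S^{\star\dagger}S^\star\le2$, that is,

$$
\eta_1^\star+\eta_2^\star+\eta_3^\star\ge1.\tag{20}
$$

This quantifies the textbook fact that a matched reciprocal three-port cannot be lossless [12]. The bound does not depend on the strength of the bare loss.

The jump can be computed exactly for a permutation-symmetric junction with equal couplings $\alpha<0$. With reflection and transmission amplitudes $r$ and $t$, the eigenvalues of $S$ are $\xi_+=r+(N-1)t$ and $\xi_-=r-t$. All mirrors coincide, so both eigenvalues undergo the same Möbius transformation (3). This conserves

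$$\varrho=\frac{|\xi_+-\xi_-|}{|1-\bar\xi_+\xi_-|}.$$

A strictly lossy junction has $\varrho<1$. Setting $r^\star=0$ gives

$$
|t^\star|=\frac{2\varrho}{N+\sqrt{N^2-4(N-1)\varrho^2}},\qquad
\eta^\star=1-(N-1)|t^\star|^2>\frac{N-2}{N-1}.\tag{21}
$$

Now take a point loss $\gamma$ at the vertex of a star. It has $\xi_-=-1$ and $\xi_+=(Nv_F-2\gamma)/(Nv_F+2\gamma)$. The flow keeps $\xi_-$ fixed, while

$$
\partial_\ell\xi_+=\frac{|\alpha|}{2N}(N-1-\xi_+)(1-\xi_+^2).
$$

So $\xi_+\to1$ and $\eta^\star=0$.

If the same loss is spread symmetrically over a width $s$, Eq. (21) applies instead. As $s\to0$ we have $\varrho\to1$, and hence

$$
\lim_{s\to0}\lim_{\ell\to\infty}\eta=\frac{N-2}{N-1},\qquad\lim_{\ell\to\infty}\lim_{s\to0}\eta=0.\tag{22}
$$

The two limits agree only for $N=2$, which is the continuous behavior found in Ref. [8].

## VII. Conclusion and outlook

The leading-order flow of a lossy junction amounts to growing one coherent mirror in each wire. Repulsion closes the mirror, and attraction tunes it to the conjugate match. This picture gives the fixed points, conserved quantities and exponents for any number of wires. It also shows that the fluctuation-induced transparency is a special case of impedance matching.

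Two questions remain within Eq. (10), both for couplings of mixed sign. When dark states are present, we have not proved that the repulsive wires close almost surely. In addition, the limiting transmissions between attractive wires depend on the phases at which the other mirrors close, and we have no closed formula for those phases.

Like the analysis of Ref. [8], Eq. (10) omits terms of order $\alpha^2$. Such terms can change the stability of fixed points of coherent junctions [4,17]. With loss, they include inelastic collisions in the depleted Fermi sea, which may stop the flow at finite $\ell$. How closely a given experiment can approach the limits (20)–(22) requires a separate calculation.

## Appendix A: Classification of the fixed points

Let $S$ be a contraction with $F=SF^\dagger S$, and let $I=\{j:F_{jj}\ne0\}$. Restricted to $I$, the condition reads $F_I=S_{II}F_I^\dagger S_{II}$, so $|\det S_{II}|=1$. A contraction whose determinant has modulus one is unitary. Since $\|S\|\le1$, this block decouples, and $S=S_{II}\oplus S'$ with $F=0$ on $S'$.

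On $I$, write $F=\Theta|F|$ and $S=\Theta\Sigma$. The fixed-point condition becomes $\Sigma^\dagger|F|=|F|\Sigma$. This says that $H=F^\dagger S=|F|\Sigma$ is Hermitian.

Then $H^2=HH^\dagger=|F|^2$, so $H$ commutes with $|F|$. It follows that $\Sigma$ is Hermitian and splits over the eigenspaces of $|F|$. On each eigenspace, $\alpha_j\Sigma_{jj}=2|F_{jj}|$ is a positive constant. This is Eq. (11), and the converse follows by substitution.

## Appendix B: Stability of strictly lossy junctions

We use the following consequence of the center-stable manifold theorem [16]. For a $C^1$ diffeomorphism, consider the fixed points at which the Jacobian has an eigenvalue of modulus larger than one. They need not be isolated. The set of points whose orbits converge to any of them has measure zero. We apply this to the flow over unit time.

By Eq. (7), the vector field (14) is smooth near the closed polydisk, so it extends to $\mathbb C^N$ with compact support. The argument of Sec. V B shows that every trajectory starting in the open polydisk converges to some $z^\star$. Let $J$ be the set of reflectionless wires at $z^\star$.

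For $k\notin J$, the factor $1-|z_k|^2$ vanishes at $z^\star$, so the linearized equation for $\delta z_k$ involves only $\delta z_k$. The Jacobian is therefore block triangular. On the block $J$, where $z_j=\bar w_j$, it is

$$\partial_\ell\delta z_j=\tfrac12\alpha_j(\delta z_j-\overline{\delta w_j}).$$

Differentiating Eq. (6) gives $\partial w_j/\partial z_k=(1-|z_j|^2)^2K_{jk}K_{kj}$ for $k\ne j$. With $\zeta_j=\delta z_j/(1-|z_j|^2)$ and Eq. (5), we obtain

$$
\partial_\ell\zeta_j=\frac{\alpha_j}2\big(\zeta-\overline{B\zeta}\,\big)_j,\qquad B_{jk}=S[z^\star]_{jk}\,S[z^\star]_{kj}.\tag{B1}
$$

The matrix $B$ is symmetric. The Cauchy–Schwarz inequality and Eq. (8) give $\sum_k|B_{jk}|\le(1-\eta_j^\star)^{1/2}<1$, so $\|B\|<1$.

The real-linear map $\zeta\mapsto\zeta-\overline{B\zeta}$ is thus symmetric and positive definite with respect to $\operatorname{Re}\zeta^\dagger\zeta'$. By Sylvester's law of inertia, Eq. (B1) has real eigenvalues with the signs of the $\alpha_j$, $j\in J$, each counted twice.

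If $J$ contains a repulsive wire, there is a positive eigenvalue. Hence, for every $S_0$, the set of $z$ for which the bare junction $S[z]$ violates Result 3(c) has measure zero. For fixed $z$, dressing is a diffeomorphism of the strictly lossy matrices, and also of the reciprocal ones. Fubini's theorem then gives Result 3(c).

If all $\alpha_j=\alpha<0$, the linearization is diagonalizable with eigenvalues $\frac\alpha2(1\pm b_n)$, where $b_n$ are the singular values of $B$. Thus $|z-z^\star|=O(e^{-|\alpha|(1-\|B\|)\ell/2})$, which gives Eq. (16). For two reciprocal wires $\|B\|=\mathcal T^\star$, and we recover the exponent $|\alpha|\eta^\star$ of Ref. [8].

## Appendix C: Junctions with dark states

All trajectories of Eq. (12) converge, and the symmetric unitaries form an invariant submanifold. By the theorem quoted in App. B, parts (a) and (b) of Result 5 follow once every other fixed point is shown to have a positive eigenvalue within the relevant class.

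Appendix A applies to $U$. The Hermitian matrix $H=F^\dagger U$ is supported on $I$, and the linearized flow is

$$
\mathcal L\,\delta U=\delta F-U\delta F^\dagger U-\delta U\,H-UHU^\dagger\delta U.
$$

*Part (a).* Suppose an attractive wire has $\mathcal R_j>0$. Then $H_{jj}=\alpha_j\mathcal R_j/2<0$, so $Hp=-\mu p$ for some $\mu>0$ and some nonzero $p$ supported on $I$. Let $q$ be the basis vector of a loss channel, so that $Hq=0$.

The tangent vector $\delta U=U(pq^\dagger-qp^\dagger)$ has only blocks that connect $I$ to its complement. Hence $\delta F=0$, and substitution gives $\mathcal L\,\delta U=\mu\,\delta U$.

For symmetric $U$, the map $\mathcal L$ commutes with transposition, so we can use $\delta U+\delta U^T$. One of its blocks is $Upq^\dagger-\bar p(Uq)^T$, which cannot vanish for both $p$ and $ip$.

*Part (b).* Suppose first that $S_{jj}=0$ for some wire, and let $E_j$ project onto it. We vary only the block outside $I$, in the direction $\delta U=E_j-UE_jU$. This direction is symmetric if $U$ is, and $\delta U_{jj}=1$. All diagonal entries of that block that enter $W$ vanish at the fixed point, so $W$ increases quadratically. Its Hessian therefore has a positive eigenvalue.

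Otherwise all wires lie in $I$. If they are not all closed, some $\Sigma_a\equiv\Sigma$ is not diagonal. On that block take $\delta U=\Theta(X-\Sigma X\Sigma)$, with $X=\operatorname{diag}(x_j)$ real. This equals $\Theta X-U(\Theta X)^\dagger U$, so it is symmetric if $U$ is.

Since $X-\Sigma X\Sigma$ anticommutes with $\Sigma$, the last two terms of $\mathcal L$ cancel. The first two reproduce the same form of $\delta U$, with

$$x_j\mapsto\tfrac12\alpha_j(Gx)_j,\qquad G_{jk}=\delta_{jk}-|\Sigma_{jk}|^2 .$$

The matrix $G$ is a nonzero graph Laplacian, hence positive semidefinite. As all $\alpha_j>0$, this map has a positive eigenvalue. Its eigenvector has $Gx\ne0$, so $\delta U\neq0$.

*Part (c).* For unitary $S$ we have $Q=P\det S$, so

$$
\Gamma(X,X')=Q(X)\overline{Q(X')}-P(X)P(X')
$$

vanishes identically. For attractive couplings, Result 2 multiplies $\Gamma$ by $c^2\ge1$. A lossless limit therefore requires $\Gamma\equiv0$ for the bare junction. Since $\Gamma$ is real-analytic on the connected manifold of matrices $U$, one example with $\Gamma\not\equiv0$ in each class suffices.

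Without reciprocity, take $Se_j=e_{j+1}$ for $j<N$ and $Se_N=0$. This has one loss channel, $Q=0$ and $P=x_N\prod_{j<N}(x_j-x_{j+1})$.

With reciprocity, we use direct sums, under which $P$ and $Q$ multiply. A perfectly transmitting pair of wires has $Q=-P=(x_1-x_2)^2$. A perfect absorber, $S=0$, has $Q=0$ and $P=x_1$. Pairs together with one absorber cover odd $N$, and two absorbers cover $N=2$ with $M\ge2$.

For even $N\ge4$, we combine pairs with the upper-left $4\times4$ block of the symmetric unitary circulant whose first row is $\frac12(0,1,\omega,\omega,1)$, where $\omega=e^{2\pi i/3}$. This block has one loss channel, and $Q$ is the square of the Pfaffian of $SX-XS$. It gives

$$Q\big(\operatorname{diag}(0,0,1,1)\big)=-\tfrac3{16},\qquad Q\big(\operatorname{diag}(0,1,0,1)\big)=-\tfrac{3\omega}{16}.$$

Since $P$ is real, $\Gamma$ has a nonzero imaginary part.

In the remaining class, reciprocal with $N=2$ and $M=1$, we have $\det\Lambda=0$. Equation (18) then gives $\eta^\star=0$ whenever $\mathcal T\neq0$.
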